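\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Cables of $\G_a$-Invariants by Reduction Modulo a Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A50, 14R20}

\begin{abstract}
Freudenburg and Kuroda determined generators and relations for the invariant ring of the Daigle--Freudenburg $\G_a$-action on $\A^5_k$, and gave a recursion for a generating cable. We give a short, self-contained proof of these results by reducing invariants modulo the invariant variable. A simple descent produces the cable. The same reduction produces a monomial basis of the ring, from which the generators and relations follow. The descent also applies to Roberts' actions on $\A^7_k$, for every value $m\ge 2$ of the parameter.
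\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

We give a short proof of the theorem of Freudenburg and Kuroda \cite{FK} on the structure of a well-known counterexample to Hilbert's Fourteenth Problem. Roberts \cite{Roberts} found $\G_a$-actions on $\A^7_k$ whose invariant rings are not finitely generated, and Daigle and Freudenburg \cite{DF} found such an action on $\A^5_k$. Infinite generating sets for these rings were obtained from SAGBI bases by Kuroda \cite{Kuroda} and Tanimoto \cite{Tanimoto}, respectively. In dimension five, a minimal generating set and all of its relations were found in \cite{FK}.

The answer is expressed through cables. If $E$ is a locally nilpotent derivation, an infinite {\it $E$-cable rooted at $s_0$} is a sequence $\hat{s}=(s_n)_{n\ge 0}$ with $s_0\ne 0$, $Es_0=0$, and $Es_n=s_{n-1}$ for $n\ge 1$. The $s_n$ are its {\it vertices}, and it is {\it homogeneous} if every vertex is. All cables in this paper are infinite.

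\subsection{Description of Main Results}
Let $k$ be a field of characteristic zero, let $B=k[a,x,y,z,v]$, and let $A$ be the kernel of:
\[
D=a^3\frac{\partial}{\partial x}+x\frac{\partial}{\partial y}+y\frac{\partial}{\partial z}+a^2\frac{\partial}{\partial v}
\]
The derivation $\partial=\partial/\partial v$ commutes with $D$, so it acts on $A$. Both derivations annihilate:
\[
h=9a^6z^2-18a^3xyz+8a^3y^3+6x^3z-3x^2y^2
\]
Let $\Omega=k[x_0,x_1,x_2,\dots]$. The {\it down operator} is the $k[t]$-derivation $\Delta$ of the polynomial ring $\Omega[t]$ with $\Delta x_0=0$ and $\Delta x_n=x_{n-1}$ for $n\ge 1$. The gradings are defined in \S\ref{down} and \S\ref{defs}. The theorem of \cite{FK} has three parts.
\medskip

\begin{itemize}
\item[] {\bf Generators} (Theorems~\ref{cable} and \ref{generators}): {\it The ring $A$ contains a homogeneous $\partial$-cable rooted at $a$. For every such cable $\hat{s}$, the elements $h,s_0,s_1,\dots$ generate the $k$-algebra $A$, and no proper subset of them does.}
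\medskip
\item[] {\bf Relations} (Theorem~\ref{relations}): {\it From every such $\hat{s}$ one constructs, explicitly, quadratic homogeneous $\Delta$-cables $\hat{\Theta}_4,\hat{\Theta}_6,\dots$ such that $t\mapsto h$, $x_n\mapsto s_n$ induces an isomorphism:}
\[
\Omega[t]/(\hat{\Theta}_4,\hat{\Theta}_6,\hat{\Theta}_8,\dots)\cong A
\]
\item[] {\bf Constructs} (Theorem~\ref{constructs}): {\it One such cable $\hat{\sigma}$ is determined by its first four vertices and explicit equations $\sum_{i=0}^n(-1)^ic_n(i)\sigma_i\sigma_{n-i}=0$ for $n\ge 4$.}
\end{itemize}
\medskip

The proof rests on two facts. Grade $A$ so that $a$ and $x$ have degree $1$ while $h$ and $v$ have degree $0$. First, modulo $a$, an invariant of degree $r$ is $x^r$ times a polynomial in $h$ and $v$. Second, for each $r\ge 2$ there is an invariant free of $v$ which is congruent to $x^r$. We can therefore integrate an invariant of degree $1$ with respect to $v$ and remove the poles along $a=0$ one at a time. This gives the cable. The first fact then shows that the cable and $h$ generate $A$ modulo $a$, and induction on the degree gives a basis of $A$.

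In \S\ref{seven} the same descent describes the rings of Roberts as cable algebras for all $m\ge 2$. The case $m=2$ is Theorem~8.2 of \cite{FK}, and the general case is proposed in Remark~8.4 there.

\subsection{Additional Background}
In \cite{FK}, the cable is built from an auxiliary sequence whose existence depends on a surjectivity result from \cite{F13}. Generators and relations are then found for $A/hA$ and lifted to $A$. That argument also uses the classical covariants of the binary cubic, a theory of quadratic ideals of $\Omega$, and a special cable taken from a construction in \cite[\S7.2.1]{F06}. The proof below needs none of these, and it quotes no outside result.

Van den Essen \cite{E06} gave a short proof that $A$ is not finitely generated. Hart \cite{Hart} adapted his method to construct three infinite families of invariants, and showed with a Gr\"obner basis computation that these generate $A$ together with $h$. That generating set is not minimal. We know of no proof of the full theorem other than the one in \cite{FK}.

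Several ingredients are borrowed. Integrating with a local slice and then clearing denominators by subtracting kernel elements is the idea of van den Essen's image membership algorithm \cite[\S1.4]{E00}; compare also his kernel algorithm \cite{E93}. What we add is that, for $\partial$ in degree $1$, a grading shows at once that the process always succeeds. Reduction modulo $a$ occurs in \cite{FK}, where $A/aA$ is computed as a consequence of the theorem on generators. Our standard monomials occur there as a spanning set of $A/hA$. The quadratic forms in \S\ref{down}, the correction step in \S\ref{quadratic}, and the vanishing argument at the end of \S\ref{sigma} are also from \cite{FK}, in shortened form.

\subsection{Outline}
\begin{itemize}
\item[1.] Introduction
\item[2.] Preliminaries on Derivations
\item[3.] The Derivation $D$ Modulo $a$
\item[4.] Generators of $A$
\item[5.] Relations in $A$
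\item[6.] The Examples of Roberts
\item[7.] Further Comments
\end{itemize}

\section{Preliminaries on Derivations}

\subsection{Basic Properties}\label{basic}
Let $E$ be a $k$-derivation of a commutative $k$-domain.
\begin{itemize}
\item[(i)] If $c\ne 0$ and $Ec=E(cf)=0$, then $Ef=0$.
\item[(ii)] If the domain is a polynomial ring $C[s]$ with $EC=0$ and $Es\ne 0$, then $E=(Es)\,d/ds$, so $\ker E=C$.
\item[(iii)] If $E$ is locally nilpotent and $Ew=1$, then a telescoping sum gives:
\[
E\Bigl(\,\sum_{i\ge 0}\frac{(-1)^i}{(i+1)!}\,w^{i+1}E^if\Bigr)=f
\]
\end{itemize}

\subsection{Quadratic Forms and the Down Operator}\label{down}
Give $x_n$ the bidegree $(1,n)$ and $t$ the bidegree $(0,6)$. We call the first coordinate of a bidegree the {\it degree} and the second the {\it weight}. For a bigraded space $M$, the part of degree $r$ is written $M_r$. For a polynomial $c(i)$, put $[c(i)]_n=\sum_{i=0}^n(-1)^ic(i)x_ix_{n-i}$. The product rule gives:
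\begin{equation}\label{difference}
\Delta[c(i)]_n=-[c(i+1)-c(i)]_{n-1}
\end{equation}
For even $n\ge 0$, the form $\theta_n=[1]_n$ is thus a non-zero element of $\ker\Delta$. Define a $k[t]$-linear operator $L$ on $\Omega[t]_2$, raising weights by one, by:
\[
L(x_ix_j)=\sum_{l=0}^i(-1)^lx_{i-l}\,x_{j+1+l}\qquad (i\le j)
\]

\begin{lemma}\label{forms}
On $\Omega[t]_2$, the operator $\Delta L$ is the identity, and the kernel of $\Delta$ has $k[t]$-basis $\theta_0,\theta_2,\theta_4,\dots$.
\end{lemma}

\begin{proof}
The sum $\Delta L(x_ix_j)$ telescopes to $x_ix_j$. So $\Delta$ maps the part of $\Omega_2$ of weight $n$, which has dimension $\lfloor n/2\rfloor+1$, onto the part of weight $n-1$. The kernel of this map has dimension $1$ for even $n$ and $0$ for odd $n$.
\end{proof}

\section{The Derivation $D$ Modulo $a$}

\subsection{Definitions}\label{defs}
Give $a,x,y,z,v$ the respective bidegrees:
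\[
(1,0),\quad (1,1),\quad (-1,2),\quad (-3,3),\quad (0,1)
\]
Our bidegree $(r,n)$ is the bidegree $(r+2n,n)$ of \cite{FK}, so the homogeneous elements are the same. The derivations $D$ and $\partial$ have bidegrees $(2,-1)$ and $(0,-1)$. Hence $A$ is bigraded, and so is the kernel $K=A\cap k[a,x,y,z]$ of $\partial$ on $A$. One checks that $av-x\in A_1$, and that
\[
F=2a^3y-x^2\quad\text{and}\quad G=3a^6z-3a^3xy+x^3
\]
lie in $K$ and satisfy $F^3+G^2=a^6h$. The bidegrees of $F,G,h$ are $(2,2)$, $(3,3)$, $(0,6)$.

For $f\in B$, write $\bar{f}=f|_{a=0}$. Then $\bar{F}=-x^2$, $\bar{G}=x^3$ and $\bar{h}=6x^3z-3x^2y^2$. In particular, $x,\bar{h},v$ are algebraically independent. For $i\ge 0$ put $E_{2i}=(-F)^i$ and $E_{2i+3}=(-F)^iG$. This defines $E_r$ for every $r\ge 0$ except $r=1$, and we have:
\[
E_r\in K_r\quad\text{and}\quad \bar{E}_r=x^r
\]

\begin{lemma}\label{reduction}
If $f\in A_r$, then $\bar{f}\in x^rk[\bar{h},v]$. If moreover $\bar{f}=0$, then $f\in aA_{r-1}$.
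\end{lemma}

\begin{proof}
The polynomial $\bar{f}$ is annihilated by the derivation $x\,\partial/\partial y+y\,\partial/\partial z$ of the ring $k[x^{\pm 1},y,z,v]=k[x^{\pm 1},\bar{h},v][y]$. By \S\ref{basic}(ii), the kernel of this derivation is $k[x^{\pm 1},\bar{h},v]$, whose part of degree $r$ is $x^rk[\bar{h},v]$. The second assertion follows from \S\ref{basic}(i).
\end{proof}

\begin{lemma}\label{low}
The following hold.
\begin{itemize}
\item[{\bf (a)}] $K_r=0$ for $r<0$, $K_0=k[h]$, $K_1=k[h]a$, and $K_2=k[h]a^2\oplus k[h]F$.
\item[{\bf (b)}] $A_r=0$ for $r<0$, and $A_0=k[h]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $k[a^{\pm 1},x,y,z]=k[a^{\pm 1},F,G][x]$, we have $K\subset k[a^{\pm 1},F,G]$ by \S\ref{basic}(ii). Since $G^2=a^6h-F^3$, the $E_j$ span this last ring over $k[a^{\pm 1},h]$. So a non-zero $f\in K_r$ can be written as:
\[
f=\sum_{0\le j\le l,\ j\ne 1}c_j(h)\,a^{r-j}E_j\qquad (c_l\ne 0)
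\]
If $l>r$, multiplying by $a^{l-r}$ and setting $a=0$ gives $0=c_l(\bar{h})x^l$, which is false. So $l\le r$. The sum describing $K_2$ is direct because the weights in its summands are $0$ and $2$ modulo $6$, respectively.

(b) The operator $\partial$ is locally nilpotent on $A_r$ with kernel $K_r$. Hence $A_r=0$ for $r<0$. If $A_0\ne K_0$, then some $f\in A_0$ has $\partial f=c(h)\ne 0$. In that case $af-c(h)(av-x)$ lies in $K_1=k[h]a$, and setting $a=0$ gives $c(\bar{h})x=0$, a contradiction.
\end{proof}

\subsection{Existence of Cables}

\begin{theorem}\label{cable}
We have $\partial A_1=A_1$. Consequently, $A$ contains a homogeneous $\partial$-cable rooted at $a$.
\end{theorem}

\begin{proof}
Let $f\in A_1$. Apply \S\ref{basic}(iii) to $\partial$ on $A[a^{-1}]$, using the element $w=(av-x)/a$ of degree $0$. Clearing denominators gives $r\ge 1$ and $g\in A_r$ with:
\[
\partial g=a^{r-1}f
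\]
Choose such a pair with $r$ least, and suppose that $r\ge 2$. Then $\bar{g}$ does not involve $v$, so $\bar{g}=c(\bar{h})x^r$ for some polynomial $c$, by {\it Lem.~\ref{reduction}}. By the same lemma, $g-c(h)E_r=ag'$ with $g'\in A_{r-1}$. But then $\partial g'=a^{r-2}f$, contrary to the choice of $r$. So $r=1$ and $f\in\partial A_1$.

If $f$ has weight $n$, we may replace $g$ by its component of weight $n+1$. Starting from $f=a$ and repeating, we obtain the cable.
\end{proof}

\section{Generators of $A$}

Let $\hat{s}=(s_n)$ be any homogeneous $\partial$-cable in $A$ rooted at $a$. Then $s_n$ has bidegree $(1,n)$. Define a $k$-algebra homomorphism by:
\[
\Phi:\Omega[t]\to A,\qquad \Phi(t)=h,\quad \Phi(x_n)=s_n
\]
It preserves bidegrees, and $\Phi\Delta=\partial\Phi$. Call a monomial of $\Omega$ {\it standard} if it has at most one factor $x_n$ with $n\ge 2$, counted with multiplicity.

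\begin{theorem}\label{generators}
The following hold.
\begin{itemize}
\item[{\bf (a)}] $\Phi$ maps the standard monomials bijectively onto a $k[h]$-basis of $A$. In particular, $A=k[h,\hat{s}]$.
\item[{\bf (b)}] No proper subset of $\{h,s_0,s_1,\dots\}$ generates $A$.
\item[{\bf (c)}] The $k$-algebra $A$ has no finite generating set.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The difference $s_1-(av-x)$ lies in $K_1=k[h]a$, so $\bar{s}_1=-x$. For $n\ge 1$ we have $\bar{s}_n\in xk[\bar{h},v]$ by {\it Lem.~\ref{reduction}}, and $\partial^{n-1}\bar{s}_n=-x$. So $\bar{s}_n/x$ is a polynomial in $v$ over $k[\bar{h}]$, of degree $n-1$ in $v$, with leading coefficient in $k^*$. For each $r\ge 1$, the elements $\bar{s}_1^{\,r-1}\bar{s}_n$ $(n\ge 1)$ therefore form a $k[\bar{h}]$-basis of $x^rk[\bar{h},v]$. By {\it Lem.~\ref{reduction}}, it follows that:
\[
A_r=s_0A_{r-1}\oplus\bigoplus_{n\ge 1}k[h]\,s_1^{r-1}s_n\qquad (r\ge 1)
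\]
The standard monomials of degree $r$ not divisible by $x_0$ are exactly the $x_1^{r-1}x_n$ with $n\ge 1$. So (a) follows by induction on $r$, starting from {\it Lem.~\ref{low}(b)}.

(b) The $s_n$ have degree $1$ and $h$ has degree $0$, so $h\notin k[\hat{s}]$. By (a), the $s_n$ form a $k[h]$-basis of $A_1$, so none of them can be omitted either.

(c) A finite generating set would lie in some $k[h,s_0,\dots,s_N]$, contrary to (b).
\end{proof}

\section{Relations in $A$}

\subsection{The Kernel of $\Phi$}\label{quadratic}
Keep $\hat{s}$ and $\Phi$ as above, and let $\mathcal{I}=\ker\Phi$. This is a bigraded prime ideal, and $A\cong\Omega[t]/\mathcal{I}$.

We have $\Phi\theta_0=a^2$. We also have $\Phi\theta_2=F$, by {\it Lem.~\ref{low}(a)}, because $\Phi\theta_2=2s_0s_2-s_1^2$ lies in $K_2$, has weight $2$, and reduces to $-x^2$.

Suppose that $q\in\Omega[t]_2$ is homogeneous and $\Delta q\in\mathcal{I}$. Then $\Phi q\in K_2$, so $\Phi q=b(h)a^2+c(h)F$ for unique polynomials $b$ and $c$. Put:
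\[
q^*=q-b(t)\theta_0-c(t)\theta_2
\]
Then $q^*\in\mathcal{I}$, $\Delta q^*=\Delta q$, and $q^*$ is homogeneous of the same bidegree as $q$. For even $n\ge 4$ we can thus define:
\[
\Theta_n^{(0)}=\theta_n^*\quad\text{and}\quad \Theta_n^{(j+1)}=\bigl(L\Theta_n^{(j)}\bigr)^*\quad (j\ge 0)
\]
By {\it Lem.~\ref{forms}}, $\hat{\Theta}_n=(\Theta_n^{(j)})_{j\ge 0}$ is a homogeneous $\Delta$-cable in $\mathcal{I}$ whose root has bidegree $(2,n)$.

\begin{theorem}\label{relations}
$\mathcal{I}=(\hat{\Theta}_4,\hat{\Theta}_6,\hat{\Theta}_8,\dots)$.
\end{theorem}

\begin{proof}
{\it Step 1: $\mathcal{I}_2$ generates $\mathcal{I}$.} By {\it Thm.~\ref{generators}(a)}, each $x_ix_j$ with $i,j\ge 2$ is congruent modulo $\mathcal{I}_2$ to a $k[t]$-linear combination of standard monomials. Making this substitution in a monomial lowers the number of factors of index at least $2$. So the standard monomials span $\Omega[t]/(\mathcal{I}_2)$ over $k[t]$. Their images in $A$ are independent over $k[h]$, so $\mathcal{I}=(\mathcal{I}_2)$.

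{\it Step 2: The $\Theta_n^{(j)}$ span $\mathcal{I}_2$ over $k[t]$.} By {\it Lem.~\ref{forms}}, the kernel of $\Delta$ on $\Omega[t]_2$ has $k[t]$-basis $\theta_0,\theta_2,\Theta_4^{(0)},\Theta_6^{(0)},\dots$. Since $\Phi$ is injective on $k[t]\theta_0\oplus k[t]\theta_2$, the $\Theta_n^{(0)}$ span $\mathcal{I}_2\cap\ker\Delta$.

Given $q\in\mathcal{I}_2$, choose $j\ge 0$ with $\Delta^{j+1}q=0$, and write $\Delta^jq=\sum_nb_n(t)\Theta_n^{(0)}$. Then $q-\sum_nb_n(t)\Theta_n^{(j)}$ lies in $\mathcal{I}_2$ and is annihilated by $\Delta^j$. Induction on $j$ finishes the proof.
\end{proof}

\subsection{A Recursion for the Cable $\hat{\sigma}$}\label{sigma}
For $n\ge 4$, define:
\[
c_n(i)=\begin{cases}
1 & n\equiv 2,4\pmod 6\\
i & n\equiv 3,5\pmod 6\\
3i(i-1)-n(n-2) & n\equiv 0\pmod 6\\
i\bigl((i-1)(i-2)-(n-1)(n-3)\bigr) & n\equiv 1\pmod 6
\end{cases}
\]
This is the indexing of \cite[Thm.~7.6]{FK}. In the last two of the four formulas displayed in the introduction of \cite{FK}, the letter $n$ should be read as $6e-2$.

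\begin{theorem}\label{constructs}
There is a unique sequence $\hat{\sigma}=(\sigma_n)$ in $A[a^{-1}]$ such that
\begin{gather*}
\sigma_0=a,\qquad \sigma_1=av-x,\qquad \sigma_2=\tfrac{1}{2}(av^2-2xv+2a^2y),\\
\sigma_3=\tfrac{1}{6}(av^3-3xv^2+6a^2yv-6a^4z),
\end{gather*}
and $\sum_{i=0}^n(-1)^ic_n(i)\sigma_i\sigma_{n-i}=0$ for all $n\ge 4$. This sequence lies in $A$ and is a homogeneous $\partial$-cable rooted at $a$.
\end{theorem}

\begin{proof}
In the $n$th equation, the coefficient of $a\sigma_n$ is $2$, $-n$, $n(n+1)$ or $-n(n-1)$, according to the four cases. So the sequence exists and is unique, and it suffices to find a homogeneous cable in $A$ satisfying the same conditions.

The listed polynomials $\sigma_n$ are invariants of bidegree $(1,n)$, and $\partial\sigma_n=\sigma_{n-1}$ for $n=1,2,3$. Since $K_1=k[h]a$ vanishes in weights $1,2,3$, every homogeneous cable $\hat{s}$ rooted at $a$ begins with them.

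{\it Step 1: Normalizing the cable.} Take $\hat{s}$ from {\it Thm.~\ref{cable}}. By {\it Lem.~\ref{reduction}}, $s_n|_{a=v=0}$ is an element of $xk[\bar{h}]$ of weight $n$. So there is $u\in k[[\tau]]$ with $u(0)=1$ such that:
\[
\sum_{n\ge 0}s_n|_{a=v=0}\,\tau^n=-x\tau\,u(\bar{h}\tau^6)
\]
Divide the series $\sum s_n\tau^n$ by $u(h\tau^6)$. On the quotient, $\partial$ still acts as multiplication by $\tau$, so its coefficients again form a homogeneous $\partial$-cable in $A$ rooted at $a$. Replacing $\hat{s}$ by this cable, we have:
\begin{equation}\label{normal}
a\ \text{ divides }\ s_n|_{v=0}\quad\text{for all } n\ne 1
\end{equation}

{\it Step 2: Checking the equations.} Let $\Phi$ be the map defined by the new cable, and put $\rho_n=\Phi[c_n(i)]_n$, an invariant of bidegree $(2,n)$. We must show that $\rho_n=0$ for $n\ge 4$. For $e\ge 1$, formula (\ref{difference}) gives:
\begin{gather*}
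\partial\rho_{6e-2}=0,\quad \partial\rho_{6e-1}=-\rho_{6e-2},\quad \partial\rho_{6e}=-6\rho_{6e-1},\quad \partial\rho_{6e+1}=-\rho_{6e},\\
\partial\rho_{6e+2}=0,\quad \partial\rho_{6e+3}=-\rho_{6e+2}
\end{gather*}
Recall that $K_2=k[h]a^2\oplus k[h]F$ vanishes in all weights not congruent to $0$ or $2$ modulo $6$. Solving the first five equations in order, we find $\lambda,\mu\in k$ with:
\[
\rho_{6e-2}=\rho_{6e-1}=0,\quad \rho_{6e}=\lambda a^2h^e,\quad \rho_{6e+1}=-\lambda as_1h^e,\quad \rho_{6e+2}=\mu Fh^e
\]
By (\ref{normal}), $\rho_{6e+2}$ vanishes at $a=v=0$. So $\mu=0$. Then $\rho_{6e+3}\in K_2$, and hence $\rho_{6e+3}=0$.

Finally, let $n=6e+1$. Since $c_n(1)=c_n(n-1)=-(n-1)(n-3)$, the two terms of $\rho_n$ containing $s_1$ cancel. By (\ref{normal}), $a^2$ divides $\rho_n|_{v=0}=\lambda axh^e$. So $\lambda=0$.
\end{proof}

This completes the proof of the theorem of \cite{FK} in dimension five.

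\section{The Examples of Roberts}\label{seven}

Fix $m\ge 2$ and put $p=m+1$. Let $\mathcal{A}$ be the kernel of the following derivation of $\mathcal{B}=k[X,Y,Z,S,T,U,V]$:
\[
X^p\frac{\partial}{\partial S}+Y^p\frac{\partial}{\partial T}+Z^p\frac{\partial}{\partial U}+(XYZ)^m\frac{\partial}{\partial V}
\]
The derivation $\delta=\partial/\partial V$ and the automorphism
\[
\alpha(X,Y,Z,S,T,U,V)=(Z,X,Y,U,S,T,V)
\]
act on $\mathcal{A}$ and commute with each other. The invariants
\[
H_X=Z^pT-Y^pU,\qquad H_Y=X^pU-Z^pS,\qquad H_Z=Y^pS-X^pT
\]
form one orbit under $\alpha$.

\begin{theorem}\label{roberts}
The ring $\mathcal{A}$ contains a $\delta$-cable rooted at $X$. Every such cable $\hat{P}$ satisfies $\mathcal{A}=k[H_X,H_Y,H_Z,\hat{P},\alpha\hat{P},\alpha^2\hat{P}]$.
\end{theorem}

Invariants with leading term $XV^n$ were found by Roberts \cite{Roberts}; see \cite{Kuroda,Tanaka} for later constructions. The second assertion also follows from \cite[Thm.~3.3]{Kuroda}. We prove both assertions directly.

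\subsection{The Kernel of $\delta$}
In this section, $\bar{f}=f|_{X=0}$. Let $\mathcal{K}$ be the kernel of $\delta$ on $\mathcal{A}$. The next lemma is well known.

\begin{lemma}\label{kernel7}
$\mathcal{K}=k[X,Y,Z,H_X,H_Y,H_Z]$.
\end{lemma}

\begin{proof}
Let $C$ be the ring on the right. We have
\[
k[X^{\pm 1},Y,Z,S,T,U]=k[X^{\pm 1},Y,Z,H_Y,H_Z][S],
\]
so $C\subset\mathcal{K}\subset C[X^{-1}]$ by \S\ref{basic}(ii). It remains to show that $C\cap X\mathcal{B}=XC$. The elements $Y,Z,\bar{H}_X,\bar{H}_Z$ are algebraically independent. The ideal of relations among these and $\bar{H}_Y$ is therefore principal, generated by the irreducible relation $Y^p\bar{H}_Y+Z^p\bar{H}_Z=0$. Since $Y^pH_Y+Z^pH_Z=-X^pH_X\in XC$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{roberts}}
Grade $\mathcal{B}$ by $\Z^4$, with standard basis $\epsilon_1,\dots,\epsilon_4$, as follows. The variables $X,Y,Z$ have degrees $\epsilon_1,\epsilon_2,\epsilon_3$. The variables $S,T,U$ have degrees $p\epsilon_1+\epsilon_4$, $p\epsilon_2+\epsilon_4$, $p\epsilon_3+\epsilon_4$. The variable $V$ has degree $(m,m,m,1)$. Then $\mathcal{A}$ and $\mathcal{K}$ are graded. The element $w=V-(YZ)^mS/X$ of $\mathcal{A}[X^{-1}]$ is homogeneous, and $\delta w=1$.

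{\it Step 1: Existence.} Put $P_0=X$, and suppose that a homogeneous $P_{n-1}\in\mathcal{A}$ with $\delta^{n-1}P_{n-1}=X$ has been found. By \S\ref{basic}(iii), there are $j\ge 0$ and $g\in\mathcal{A}$ of degree $(1+j+nm,nm,nm,n)$ with $\delta g=X^jP_{n-1}$. If $j=0$, take $P_n=g$. If $j\ge 1$, it is enough to find $\kappa\in\mathcal{K}$ of the same degree as $g$ with $\bar{\kappa}=\bar{g}$, since replacing $g$ by $(g-\kappa)/X$ then lowers $j$. We may assume that $\bar{g}\ne 0$.

The polynomial $\bar{g}$ is free of $V$ and is annihilated by $Y^p\partial/\partial T+Z^p\partial/\partial U$. By \S\ref{basic}(ii), it lies in $k[Y^{\pm 1},Z^{\pm 1},S,H_X]$. Comparing degrees shows that it is a scalar multiple of
\[
(YZ)^{ip-n}S^iH_X^l,\quad\text{where}\quad i,l\ge 0,\quad i+l=n,\quad ip=1+j+nm.
\]
Thus $i=1+j+lm\ge 2l+2$. With $e=\lfloor i/2\rfloor$, we get $pe\ge 2e+e\ge (i-1)+(l+1)=n$, and so $ip-n\ge p(i-e)\ge pe$. Since $\bar{H}_Z=Y^pS$ and $\bar{H}_Y=-Z^pS$, we can take $\kappa$ to be $H_X^lH_Y^eH_Z^{i-e}$ times a scalar and a monomial in $Y,Z$.

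{\it Step 2: $\mathcal{K}\cap\delta\mathcal{A}=(X,Y,Z)\mathcal{K}$.} The left side is a graded ideal of $\mathcal{K}$ containing $X,Y,Z$. Suppose that it is larger than the right side. The degrees of $H_X,H_Y,H_Z$ are linearly independent, so by {\it Lem.~\ref{kernel7}} it contains a product $c$ of $d\ge 0$ factors taken from these three elements. Write $c=\delta f$, where $f=cV+f_0\in\mathcal{A}$ is homogeneous and $f_0$ is free of $V$. Then
\[
X(f-cw)=Xf_0+c\,(YZ)^mS
\]
lies in $\mathcal{K}$, and it is non-zero because $X$ does not divide $c$. Its degree $(d_1,d_2,d_3,d_4)$ equals $\deg c+(p,m,m,1)$. So $d_4=d+1$ and $\sum_{i=1}^3\lfloor d_i/p\rfloor=2d+1$. But the degree of any monomial in the generators of $\mathcal{K}$ satisfies $\sum_{i=1}^3\lfloor d_i/p\rfloor\ge 2d_4$. This is a contradiction.

{\it Step 3: Generation.} Let $\hat{P}$ be any $\delta$-cable in $\mathcal{A}$ rooted at $X$, and let $f\in\mathcal{A}$ have degree $n\ge 1$ in $V$. By Step 2, $\delta^nf\in(X,Y,Z)\mathcal{K}$. Subtracting a $\mathcal{K}$-linear combination of $P_n,\alpha P_n,\alpha^2P_n$ from $f$ therefore lowers its degree in $V$. Repeating this, we reach $\mathcal{K}$, and {\it Lem.~\ref{kernel7}} completes the proof. \qed

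\section{Further Comments}

\subsection{The Ideals $\mathcal{Q}_2$ and $\mathcal{Q}_4$}
The two theorems of \cite{FK} on quadratic ideals were not needed above, but they are quickly recovered. For each even $l\ge 0$, choose a homogeneous $\Delta$-cable $\hat{\theta}_l=(\theta_l^{(j)})$ in $\Omega$ rooted at $\theta_l$, and put $\mathcal{Q}_n=(\hat{\theta}_n,\hat{\theta}_{n+2},\dots)$. The vertices $\theta_l^{(N-l)}$ of weight $N$ have distinct orders of nilpotence under $\Delta$. So they are independent, and by dimension they form a basis of the part of $\Omega_2$ of weight $N$. For $N\ge n$, those with $l\ge n$ span the kernel of $\Delta^{N-n+1}$ on this space. Hence $\mathcal{Q}_n$ does not depend on the choices.

By weight, $\Theta_n^{(0)}\equiv\theta_n\pmod t$ for $n\ge 4$. Setting $t=0$ in {\it Thm.~\ref{relations}} thus gives $\Omega/\mathcal{Q}_4\cong A/hA$. This ring embeds in $B/hB$ by \S\ref{basic}(i). The polynomial $h=a^{-6}(G^2+F^3)$ is irreducible, since it is a primitive quadratic in $z$ and $-F$ is not a square in $k(a,x,y)$. So $\mathcal{Q}_4$ is prime.

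Next, map $\Omega$ onto $k[x,xv,xv^2,\dots]$ by $x_n\mapsto xv^n/n!$. This carries $\Delta$ to $\partial/\partial v$. The monomials $1$ and $x_0^ix_n$ $(i,n\ge 0)$ go to a basis, so the kernel is generated by the forms $x_ix_j-\binom{i+j}{i}x_0x_{i+j}$. A quadratic form of weight $N$ maps to a multiple of $x^2v^N$. It therefore lies in the kernel exactly when $\Delta^N$ annihilates it, that is, when it lies in $\mathcal{Q}_2$. So $\Omega/\mathcal{Q}_2\cong k[x,xv,xv^2,\dots]$, and $\mathcal{Q}_2$ is prime.

\subsection{The Missing Index}
The following picture plays no part in the proofs, but it explains them. The functions $\xi=-F/a^2$ and $\eta=G/a^3$ satisfy $\eta^2=\xi^3+h$, the equation of an elliptic curve over $k(h)$. On this curve, $E_r/a^r$ has a pole of order $r$ at infinity, and the absence of $E_1$ is the Weierstrass gap. The descent in {\it Thm.~\ref{cable}} reaches degree $1$ because there is no gap above $1$. The gap itself is what forces $A_0=k[h]$ in {\it Lem.~\ref{low}}. Thus $A_1$ has infinite rank over $A_0$, and finite generation fails.

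\end{document}
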